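\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Q{{\bf Q}}
\def\f{{\bf f}}
\def\g{{\bf g}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\T{{\mathbb T}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\eps{\epsilon}
\def\one{{\mathbf 1}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\re}{Re}

\title{Overcrowding of the zeroes of Planar and Hyperbolic\\ Gaussian analytic functions\\ in sets of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be any bounded Borel set of positive area. We find, up to a factor $1+o(1)$ as $m\to\infty$, the probability that the Planar Gaussian analytic function has at least $m$ zeroes in $A$. It is an explicit multiple of the partition function of $m$ Coulomb charges confined to $A$, and the multiple depends on $A$ only through the quadrupole moment of the equilibrium measure. We prove the corresponding formula for every Hyperbolic Gaussian analytic function, where the Lebedev--Milin functional replaces the quadrupole moment. For smooth Jordan domains all factors are evaluated. In both geometries we identify the law of the overcrowded zeroes in total variation.

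In the planar case we also treat the dilated sets $rA$, throughout the range $m/r^2\to\infty$.
\end{abstract}

\section{Introduction}

This paper is about two kinds of Gaussian analytic functions (GAFs). In both, the $\xi_n$ are independent standard complex Gaussians.
\begin{itemize}
\item {\bf Planar GAF:} the entire function
\[ \g(z)=\sum_{n\ge0}\frac{\xi_nz^n}{\sqrt{n!}},\]
with covariance kernel $K(x,y)=e^{x\bar y}$.
\item {\bf Hyperbolic GAFs:} for $\rho>0$, the function in the unit disk $\D$
\[ \f_\rho(z)=\sum_{n\ge0}\sqrt{\sigma_n}\,\xi_nz^n,\qquad \sigma_n=\frac{\Gamma(n+\rho)}{\Gamma(\rho)\Gamma(n+1)},\]
with covariance kernel $K_\rho(x,y)=(1-x\bar y)^{-\rho}$.
\end{itemize}
The law of the zero set is invariant under Euclidean motions in the first case and under conformal automorphisms of $\D$ in the second \cite[Chapter 2]{HKPV}.

Throughout, $A$ is a Borel set of positive area whose closure is a compact subset of the domain of the GAF. No regularity is assumed unless we say so. We write $n(A)$ for the number of zeroes in $A$, and $\lambda$ for Lebesgue measure divided by $\pi$. We study three problems.

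\begin{enumerate}
\item {\bf Overcrowding of a fixed set:} Let $A$ be the disk $D(0,r)$. Answering a question of Peres, Krishnapur~\cite{K} proved that $\P[n(A)\ge m]=e^{-(\frac12+o(1))m^2\log m}$ for $\g$. For $\f_\rho$ he placed this probability between $r^{m^2(1+o(1))}$ and $e^{-cm^2}$, and expected the lower bound to be tight. Mor Waknin~\cite{MW} showed that its logarithm is comparable to $-(1-r)m^2$, uniformly for $r\ge\frac12$ and $m\ge \frac{C}{1-r}\log\frac1{1-r}$. These results are logarithmic, and their proofs rely on circular symmetry.

{\bf Question:} What are the asymptotics of $\P[n(A)\ge m]$ itself, and how do they depend on the shape of $A$?

To state the answer, put $\ell(x,y)=\log|x-y|$ in the planar case and $\ell(x,y)=\log\big|\frac{x-y}{1-x\bar y}\big|$ in the hyperbolic case. Let $\Sigma(\mu)=\iint\ell\,d\mu\,d\mu$. Call a probability measure {\it admissible} if it is carried by $A$ and has a bounded density. Define $\log\capa(A)$ as the supremum of $\Sigma$ over admissible measures. All maximizing sequences have the same weak limit $\mu_A$ (Lemma~\ref{lem:gas}). For open sets, $\capa(A)$ and $\mu_A$ are the usual logarithmic or hyperbolic capacity and equilibrium measure. Let
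\[ \Delta(z)=\prod_{i<j}(z_i-z_j),\qquad Z_m(A)=\int_{A^m}|\Delta|^2d\lambda^m,\qquad H_m=\prod_{k=1}^mk^k,\]
and let $q(\mu)=\int x^2d\mu(x)-\big(\int x\,d\mu(x)\big)^2$ be the complex quadrupole moment of $\mu$.

\begin{theorem}\label{thm:planar}
For the planar GAF and every $A$, as $m\to\infty$,
\[ \P[n(A)\ge m]=(1+o(1))\,e^{-\frac12|q(\mu_A)|^2}\,\frac{Z_m(A)}{H_m}. \]
In particular,
\[\log\P[n(A)\ge m]=-\tfrac12m^2\log m+\big(\tfrac14+\log\capa(A)\big)m^2+o(m^2).\]
If $A$ is a Jordan domain whose boundary has finite Loewner energy $I^L(\partial A)$, for instance a $C^2$ boundary, then
\[ \P[n(A)\ge m]\sim e^{-\frac12|q(\mu_A)|^2-\frac1{12}I^L(\partial A)}\,\frac{\capa(A)^{m(m+1)}}{H_m}. \]
\end{theorem}

The Loewner energy is recalled in Section~\ref{sec:gas}. As an example, for the interior of an ellipse with semi-axes $a\ge b$,
\[ \P[n(A)\ge m]\sim \frac{e^{-(a^2-b^2)^2/8}}{H_m}\Big(\frac{a+b}2\Big)^{m(m+1)}\prod_{k\ge1}\Big(1-\Big(\frac{a-b}{a+b}\Big)^{2k}\Big). \]

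In the hyperbolic case, sweep $\mu$ onto the unit circle $\T$ and set
\[ \omega_\mu(w)=\int\frac{1-|x|^2}{|w-x|^2}\,d\mu(x),\qquad u=\log\omega_\mu,\qquad J(\mu)=\hat u(0)+\sum_{k\ge1}k|\hat u(k)|^2. \]
The first Lebedev--Milin inequality says that $J\ge0$. Let
\[ Z^{\rm h}_m(A)=\frac1{m!}\int_{A^m}\det\Big(\frac1{(1-z_i\bar z_j)^2}\Big)d\lambda^m,\qquad D_m(\rho)=\prod_{k=1}^m\Big(1+\frac{\rho-1}k\Big)^k. \]

\begin{theorem}\label{thm:hyp}
For $\f_\rho$ with any $\rho>0$, and every $A$, as $m\to\infty$,
\[ \P[n(A)\ge m]=(1+o(1))\,e^{-\frac12(\rho-1)^2J(\mu_A)}\,D_m(\rho)\,Z_m^{\rm h}(A). \]
In particular, $\log \P[n(A)\ge m]=m^2\log\capa(A)+o(m^2)$. If $A$ is a Jordan domain with $C^2$ boundary, then
\[ \P[n(A)\ge m]\sim C(A,\rho)\,\capa(A)^{m(m+1)}\,e^{(\rho-1)m}\,m^{-(\rho-1)^2/2}, \]
where $C(A,\rho)>0$ is given by \eqref{eq:const}.
\end{theorem}

Both $q(\mu_A)$ and $J(\mu_A)$ vanish when $A$ is a disk, so neither correction can be detected in the circular case.

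\item {\bf The conditioned process:} One of the motivations in \cite{K} was to understand the zeroes given that overcrowding occurs. Let $\Q_m$ be the probability measure on $A^m$ with density proportional to the integrand of $Z_m(A)$ in the planar case, and to that of $Z_m^{\rm h}(A)$ in the hyperbolic case. Note that $\Q_m$ does not depend on $\rho$.

\begin{theorem}\label{thm:cond}
Condition $\g$ or $\f_\rho$ on $\{n(A)\ge m\}$, and fix a compact subset $F\supset A$ of its domain. With conditional probability tending to $1$, we have $n(F)=n(A)=m$. The total variation distance between $\Q_m$ and the conditional law of the zeroes in $A$, listed in random order, tends to $0$. Their empirical measure tends to $\mu_A$ in probability.
\end{theorem}

\item {\bf Very large deviations:} For $\g$ and disks of growing radius $r$, Krishnapur~\cite{K} found the leading term of $\log\P[n(D(0,r))\ge r^2+\gamma r^\alpha]$ for $\alpha>2$. Nazarov, Sodin and Volberg~\cite{NSV} found the exponents for all $\alpha>\frac12$. Ghosh and Nishry~\cite{GN} found the leading constant and the limiting conditional density of zeroes when $m/r^2$ is fixed. Non-circular sets were studied by Nishry and Wennman~\cite{NW} for the opposite event, that there are no zeroes. We extend Theorem~\ref{thm:planar} to the whole range of very large deviations, for every shape.

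\begin{theorem}\label{thm:large}
For the planar GAF and every $A$, uniformly in $r\ge1$ as $m/r^2\to\infty$,
\[ \P[n(rA)\ge m]=\frac{r^{m(m+1)}Z_m(A)}{H_m}\,\exp\Big(-\big(\tfrac12|q(\mu_A)|^2+o(1)\big)r^4\Big). \]
\end{theorem}

\begin{remark}
We do not obtain sharp constants when $m/r^2$ stays bounded. For sets with no regularity, we evaluate the integrals $Z_m(A)$ and $Z_m^{\rm h}(A)$ only up to a factor $e^{o(m^2)}$.
\end{remark}
\end{enumerate}

The proofs rest on asymptotics for the $m$-point correlation function as $m\to\infty$, uniform in the positions of the points (Lemmas~\ref{lem:planarR} and~\ref{lem:hypR}). The closest earlier result is due to Nazarov and Sodin~\cite{NS}, who showed that on compact sets this function is comparable to $|\Delta|^2$, with constants depending on $m$.

Section~\ref{sec:planar} contains the proof of Theorem~\ref{thm:planar} and Section~\ref{sec:hyp} that of Theorem~\ref{thm:hyp}. Each also proves the corresponding case of Theorem~\ref{thm:cond}. Theorem~\ref{thm:large} is proved in Section~\ref{sec:large}.

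\section{Overcrowding of a set - The Planar case}\label{sec:planar}

We start with the model to which the zeroes will be compared, and with some facts on correlation functions. These two subsections serve both geometries. The letters $c,C$ denote positive constants that may change from line to line, $m$ is large, and $\mu_z=\frac1m\sum_j\delta_{z_j}$.

\subsection{The Coulomb gas on $A$}\label{sec:gas}

Let $W_m(z)=\exp\sum_{i\ne j}\ell(z_i,z_j)$. In the planar case $W_m=|\Delta|^2$. The next lemma is standard for regular sets. We use the familiar device of smearing the charges, with a radius that depends on the point, so that no regularity is needed.

\begin{lemma}\label{lem:gas}
All maximizing sequences of admissible measures converge weakly to the same measure $\mu_A$, and
\[ \log\int_{A^m}W_m\,d\lambda^m=m^2\log\capa(A)+o(m^2). \]
For each weak neighbourhood $\mathcal U$ of $\mu_A$ there is $c>0$ such that, for large $m$, the set $\{\mu_z\notin\mathcal U\}$ contributes a fraction at most $e^{-cm^2}$ of this integral.
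\end{lemma}

\begin{proof}
The probability measures of finite energy on a compact set form a complete metric space under $\|\mu-\mu'\|^2=-\Sigma(\mu-\mu')$. On this space $\Sigma$ is continuous, and convergence implies weak convergence \cite{La}. The identity
\[\Sigma\big(\tfrac{\mu+\mu'}2\big)=\tfrac12\Sigma(\mu)+\tfrac12\Sigma(\mu')+\tfrac14\|\mu-\mu'\|^2\]
shows that maximizing sequences are Cauchy and share a limit $\mu_A$, with $\Sigma(\mu_A)=\log\capa(A)$. Let $U(x)=\int\ell(x,y)d\mu_A(y)$. For admissible $\mu$ and $0\le s\le1$ we have $\Sigma((1-s)\mu_A+s\mu)\le\Sigma(\mu_A)$. Differentiating at $s=0$ gives $\int U d\mu\le\log\capa(A)$. Hence $U\le\log\capa(A)$ almost everywhere on $A$.

{\bf Lower Bound } If $\mu$ is admissible with density at most $C$, Jensen's inequality gives $\int_{A^m} W_m\,d\lambda^m\ge C^{-m}e^{m(m-1)\Sigma(\mu)}$.

{\bf Upper Bound } The function $V(x)=1+\int|x-y|^{-1}d\mu_A(y)$ is locally integrable. Put $t_j=1/(mV(z_j))$, and let $\tilde\mu$ be the average of the uniform probability measures on the circles $|x-z_j|=t_j$. The mean of $\ell(\cdot,y)$ over the $j$-th circle is
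\[\ell(z_j,y)+\log_+\frac{t_j}{|z_j-y|}.\]
It follows that $m^2\Sigma(\tilde\mu)\ge\log W_m+\sum_j\log t_j$. Since $\log_+s\le s$, it also follows that the mean of $U$ over that circle is at most $U(z_j)+1/m$. So for almost every $z\in A^m$,
\[ \Sigma(\tilde\mu)=2\int U\,d\tilde\mu-\Sigma(\mu_A)-\|\tilde\mu-\mu_A\|^2\le\log\capa(A)+\frac2m-\|\tilde\mu-\mu_A\|^2, \]
and therefore
\[ W_m(z)\le\capa(A)^{m^2}e^{-m^2\|\tilde\mu-\mu_A\|^2}\prod_{j}e^2mV(z_j). \]
The product has integral at most $(Cm)^m$ over $A^m$. Since $t_j\le1/m$, the condition $\mu_z\notin\mathcal U$ forces $\|\tilde\mu-\mu_A\|\ge c$ for large $m$. Comparison with the lower bound proves both assertions.
\end{proof}

Much more is known for Jordan domains. Let $\eta$ be a Jordan curve, and let $\psi$ map $\{|w|>1\}$ conformally onto its exterior, fixing $\infty$. The {\it Grunsky matrix} $G$ of $\eta$ is defined by
\[ \log\frac{\psi(w)-\psi(w')}{\psi'(\infty)(w-w')}=-\sum_{k,l\ge1}\frac{G_{kl}}{\sqrt{kl}}\,w^{-k}w'^{-l}. \]
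It is a contraction on $\ell^2$. The Loewner energy of $\eta$ is finite exactly when $G$ is Hilbert--Schmidt, which holds for $C^2$ curves, and then $I^L(\eta)=-12\log\det(1-G^*G)$. Johansson and Viklund \cite[Proposition 1.1 and Theorem 1.2]{JV}, building on Takhtajan and Teo~\cite{TT}, show that in this case the interior $A$ of $\eta$ satisfies
\begin{equation}\label{eq:JV}
Z_m(A)\sim e^{-I^L(\eta)/12}\capa(A)^{m(m+1)}.
\end{equation}
For a polygon with interior angles $\pi\alpha_p$ they show that the constant is replaced by $m^{-\frac16\sum_p(\alpha_p+1/\alpha_p-2)+o(1)}$ \cite[Theorem 1.3]{JV}. For a square, Theorem~\ref{thm:planar} thus gives the probability $m^{-1/3+o(1)}\capa(A)^{m(m+1)}/H_m$.

\subsection{Correlation functions and permanents}

Let $\cH$ be the Hilbert space whose reproducing kernel is the covariance $K$ of the GAF. For distinct $z_1,\dots,z_m$, let $\cH_z$ be the subspace of functions vanishing at these points. Let $\Phi$ be any analytic function whose zeroes are exactly the $z_j$, all simple. Write the reproducing kernel of $\cH_z$ as $\Phi(x)\overline{\Phi(y)}k(x,y)$. This kernel is the covariance of the GAF conditioned to vanish at the $z_j$. The Kac--Rice formula \cite[Corollary 3.4.2]{HKPV} therefore gives the $m$-point correlation function with respect to $\lambda$ as
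\begin{equation}\label{eq:KR}
R_m(z)=\prod_j|\Phi'(z_j)|^2\;\frac{\per\big(k(z_i,z_j)\big)}{\det\big(K(z_i,z_j)\big)}.
\end{equation}
Fix a relatively compact disk $\mathcal D=D(0,r)$ containing $A$ and the set $F$ of Theorem~\ref{thm:cond}. Put
\begin{align*}
S_m&=\E\binom{n(A)}m=\frac1{m!}\int_{A^m}R_m\,d\lambda^m,\\
S_m^+&=\E\Big[\binom{n(A)}m\big(n(\mathcal D)-m\big)\Big]=\frac1{m!}\int_{A^m\times\mathcal D}R_{m+1}\,d\lambda^{m+1}.
\end{align*}

\begin{lemma}\label{lem:moment}
If $S_m^+=o(S_m)$, then $\P[n(A)\ge m]\sim\P[n(A)=n(\mathcal D)=m]\sim S_m$. Moreover, given $n(A)\ge m$, the law of the zeroes in $A$ is within $o(1)$ in total variation of $R_m\,d\lambda^m/(m!S_m)$.
\end{lemma}

\begin{proof}
The measure $R_m\,d\lambda^m/m!$ on $A^m$ is a sum of two positive measures. One is the law of the randomly ordered zeroes, restricted to the event $\{n(A)=n(\mathcal D)=m\}$. The other has mass $\E[\binom{n(A)}m;\,n(\mathcal D)>m]\le S_m^+$. Since also $\P[n(A)\ge m]\le S_m$, the lemma follows.
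\end{proof}

We need two facts about a positive semidefinite $m\times m$ matrix $M$. Let $X$ be a centred complex Gaussian vector with $\E X_i\bar X_j=M_{ij}$. By Wick's formula, $\per M=\E\prod_i|X_i|^2$. If $X'$ is another such vector, independent of $X$, then $\E[\prod(X_i+X_i')\mid X]=\prod X_i$. Hence
\begin{equation}\label{eq:mono}
M\preceq M'\ \Rightarrow\ \per M\le\per M',\qquad\quad M\succeq vv^*\ \Rightarrow\ \per M\ge m!\prod_i|v_i|^2.
\end{equation}
Next, suppose $M/m$ has eigenvalues $\alpha_1>\alpha_2\ge\dots\ge\alpha_m$. Then $\Xi:=\frac1m\sum|X_i|^2=\sum\alpha_l|\xi_l|^2$ with independent standard complex Gaussians $\xi_l$. Let $h_n$ be the complete symmetric polynomial of degree $n$. The AM--GM inequality and the identity $\E e^{t\Xi}=\prod(1-t\alpha_l)^{-1}$ give
\begin{equation}\label{eq:amgm}
\per M\le\E\,\Xi^m,\qquad \E\,\Xi^n=n!\,h_n(\alpha)\le n!\,\alpha_1^n\prod_{l\ge2}(1-\alpha_l/\alpha_1)^{-1}.
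\end{equation}

\subsection{Proof of Theorem~\ref{thm:planar}}

The main estimate is the following.

\begin{lemma}\label{lem:planarR}
There is an absolute constant $C_0$ such that, if $r\ge1$, $m\ge C_0r^2$ and $z_1,\dots,z_m$ are distinct points in a disk of radius $r$, then for $\g$
\[ R_m(z)=\frac{m!}{H_m}\,|\Delta(z)|^2\exp\Big(-\tfrac12|q(\mu_z)|^2+O\big(r^5/\sqrt m\big)\Big). \]
The implied constant is absolute.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:planar}, and of Theorem~\ref{thm:cond} for $\g$]
The functional $q$ is bounded and weakly continuous on probability measures on $\bar A$. By Lemma~\ref{lem:gas}, $\mu_z\to\mu_A$ in $\Q_m$-probability. By Lemma~\ref{lem:planarR}, the ratio $H_mR_m/(m!|\Delta|^2)$ is therefore bounded on $A^m$ and tends to $e^{-|q(\mu_A)|^2/2}$ in $\Q_m$-probability. Hence
\[S_m\sim e^{-|q(\mu_A)|^2/2}Z_m(A)/H_m,\]
and $R_m\,d\lambda^m/(m!S_m)$ is within $o(1)$ of $\Q_m$ in total variation. Lemma~\ref{lem:planarR} also gives $R_{m+1}(z,x)\le C(4r^2/m)^mR_m(z)$ on $A^m\times\mathcal D$. So $S_m^+=o(S_m)$, and Lemma~\ref{lem:moment} applies.

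The remaining statements follow from Lemma~\ref{lem:gas}, from \eqref{eq:JV}, and from $\log H_m=\frac12m^2\log m-\frac14m^2+O(m\log m)$.
\end{proof}

We now prove Lemma~\ref{lem:planarR}. By translation invariance, and after doubling $r$, we may assume that $\sum z_j=0$ and $|z_j|\le r$. Put
\[ a_j=\frac{z_j}{\sqrt m},\qquad \eps=\frac r{\sqrt m},\qquad \delta=m\eps^4,\qquad p_k=\sum_ja_j^k,\qquad q=q(\mu_z). \]
Then $p_1=0$, $p_2=q$ and $|p_k|\le m\eps^k$. Taking $C_0$ large makes $\eps$ as small as we need. Since $r\ge1$, we have $m^{-1/2}\le\eps$ and $\eps^2\le\delta$, and consequently $e^{-cm}=O(\eps\delta)$. The error allowed in the lemma is $r^5/\sqrt m=m\eps\delta$.

Take $\Phi(x)=\prod(x-z_j)$ in \eqref{eq:KR}, so that $\prod|\Phi'(z_j)|^2=|\Delta|^4$. Since $H_m=\prod_{n<m}m!/n!$, Lemma~\ref{lem:planarR} follows from the next two lemmas.

\begin{lemma}\label{lem:det}
$\displaystyle \det(e^{z_i\bar z_j})=\frac{|\Delta(z)|^2}{\prod_{n<m}n!}\exp\Big(\tfrac12|q|^2+O(r^6/m)\Big)$.
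\end{lemma}

\begin{proof}
For $n\ge-m$ let $\gamma_n=(m+n)!/(m!\,m^n)$. Then
\[0\le\log\gamma_n\le n^2/m.\]
For $n\ge0$ this follows from $\gamma_n=\prod_{i=1}^n(1+i/m)$. For $n<0$, use $\gamma_n=\prod_{0\le i<|n|}(1-i/m)^{-1}$ and $-\int_0^x\log(1-t)\,dt\le x^2$ for $0\le x\le1$.

For a set $I$ of $m$ nonnegative integers let $V_I=\det(a_j^n)_{j\le m,\,n\in I}$, and let $I_0=\{0,\dots,m-1\}$. The Cauchy--Binet formula and Cauchy's determinant give
\[ \det(e^{z_i\bar z_j})=\sum_I|V_I|^2\prod_{n\in I}\frac{m^m}{m!\,\gamma_{n-m}},\qquad \sum_I|V_I|^2=\frac{|V_{I_0}|^2}{\prod_{i,j}(1-a_i\bar a_j)}. \]
The term $I=I_0$ of the first sum is $|\Delta(z)|^2/\prod_{n<m}n!$. Also
\[-\sum_{i,j}\log(1-a_i\bar a_j)=\sum_k\frac{|p_k|^2}k=\tfrac12|q|^2+O(r^6/m).\]
Choose $I$ at random with probability proportional to $|V_I|^2$. It remains to show that
\[ \log\E\,Y=O(r^6/m),\qquad\text{where}\quad Y=\prod_{\substack{-m\le n<0\\ m+n\notin I}}\gamma_n\prod_{\substack{n\ge0\\ m+n\in I}}\gamma_n^{-1}. \]

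Let $B$ be the Blaschke product with zeroes $a_j$, and identify $\ell^2$ with the Hardy space $H^2$. The set $I$ is the determinantal process of the projection onto the span of the functions $1/(1-\bar a_jw)$. Its complement is the determinantal process of the complementary projection, onto $BH^2$ (see \cite{Ly}). In particular,
\[\P[n\notin I]=\sum_{l\le n}|\hat B(l)|^2,\qquad \P[n\in I]=\sum_{l>n}|\hat B(l)|^2.\]
On the circles $|w|=e^{\pm2}$ we have $\log(B(w)/w^m)=\sum_{k\ge2}(\bar p_kw^k-p_kw^{-k})/k=O(r^2)$. Hence $|\hat B(m+n)|^2\le e^{Cr^2-4|n|}$. Let $\pi_n$ be the probability that the index $n$ occurs in $Y$. We conclude that $\pi_n\le e^{-2|n|}$ for $|n|\ge n_0:=Cr^2$.

{\bf Lower Bound } By Jensen's inequality, $\log\E Y\ge-\sum_{n\ge0}\pi_nn^2/m\ge-Cr^6/m$.

{\bf Upper Bound } Discard the second product in $Y$, and include all factors with $-n_0<n<0$ in the first. By Hadamard's inequality, the probability that several given integers all lie outside $I$ is at most the product of the individual probabilities. For $|n|\le m$ we have $\gamma_n-1\le n^2e^{|n|}/m$. Hence
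\[ \E Y\le\prod_{-n_0<n<0}\gamma_n\prod_{-m\le n\le-n_0}\big(1+(\gamma_n-1)\pi_n\big)\le e^{Cr^6/m}.\qedhere \]
\end{proof}

\begin{lemma}\label{lem:per}
$\per\big(k(z_i,z_j)\big)=(m!)^{1-m}\,e^{O(m\eps\delta)}$.
\end{lemma}

\begin{proof}
We have $m!\,k(z_i,z_j)=\tilde k(a_i,a_j)$, where $\tilde k$ is the reproducing kernel for entire functions with the norm
\[ \|h\|^2=\frac{m^{m+1}}{m!}\int_\C|h(w)|^2\prod_j|w-a_j|^2\,e^{-m|w|^2}d\lambda(w). \]
We must show that $\per\tilde k(a_i,a_j)=m!\,e^{O(m\eps\delta)}$. The plan is to slice this integral along slightly deformed circles. This is an elementary version of the foliations used by Hedenmalm and Wennman~\cite{HW}.

Let $\tau=\bar q/m$ and $\Psi(\zeta)=\zeta+\tau\zeta^3$. As $|\tau|\le\eps^2$, the map $\Psi$ is univalent on $\{|\zeta|\le7\}$ and its image contains $\{|w|\le6\}$. Put $b_j=\Psi^{-1}(a_j)=a_j+O(\eps^5)$. Then
\[ \sum_jb_j=O(m\eps^5),\qquad\sum_jb_j^2=q+O(m\eps^6),\qquad\Big|\sum_jb_j^k\Big|\le m(2\eps)^k. \]
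For $\frac12\le t\le2$ define an analytic function on $\{|\zeta|\le7\}$ by
\begin{align*}
\phi_t(\zeta)={}&\sum_j\log\Big(1-\frac{\bar b_j\zeta}{t^2}\Big)+\sum_j\log\big(1+\tau(\zeta^2+\zeta b_j+b_j^2)\big)\\
&-t^2\bar q\zeta^2-\frac{|q|^2t^6}{2m}+\log\Psi'(\zeta).
\end{align*}
It is chosen so that $\prod_j|\Psi-a_j|^2e^{-m|\Psi|^2}|\Psi'|^2=t^{2m}e^{-mt^2}|e^{\phi_t}|^2$ on the circle $|\zeta|=t$. Hence the contribution of the ring $\Psi(\{\frac12\le|\zeta|\le2\})$ to $\|h\|^2$ is
\begin{equation}\label{eq:ring}
\int_{1/2}^2\int_0^{2\pi}\big|(e^{\phi_t}\,h\circ\Psi)(te^{i\theta})\big|^2\frac{d\theta}{2\pi}\,d\nu(t),\qquad d\nu=\frac{2m^{m+1}}{m!}t^{2m+1}e^{-mt^2}dt.
\end{equation}
Here $\nu$ is a probability measure on $(0,\infty)$, and $x=\sqrt m\,(t-1)$ satisfies $\int e^{cx^2}d\nu\le C$.

Expanding the logarithms gives
\begin{align}
|\phi_1(\zeta)|&\le Cr^2&&(|\zeta|\le7),\label{eq:e1}\\
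\phi_1(\zeta)&=-\tfrac12\bar q\zeta^2+\tfrac1{2m}|q|^2+O(\eps^2\delta)&&(|\zeta|\le2\eps),\label{eq:e2}\\
|\phi_t(\zeta)-\phi_1(\zeta)|&\le C\delta|t-1|&&(|\zeta|\le2\eps),\label{eq:e3}\\
|\phi_t(\zeta)-\phi_1(\zeta)|&\le Cm\big(\eps^3|t-1|+\eps^2|t-1|^2\big)&&(|\zeta|\le2).\label{eq:e4}
\end{align}
In \eqref{eq:e2}, the two sums contribute $-\frac12\bar q\zeta^2$ and $\bar q\zeta^2+|q|^2/m$ respectively, up to the stated error. In \eqref{eq:e4}, the only terms that are not $O(m\eps^3|t-1|)$ add up to $-\frac12\bar q\zeta^2(t^{-4}+2t^2-3)$, which vanishes to second order at $t=1$. This cancellation is the reason for the choice of $\tau$. When \eqref{eq:e2} is summed over $\zeta=b_j$ the main terms cancel, so
\begin{equation}\label{eq:e5}
\sum_j\phi_1(b_j)=O(m\eps^2\delta).
\end{equation}

{\bf Lower Bound } Let $\tilde h=\exp(-\phi_1\circ\Psi^{-1})$, and let $h$ be its Taylor polynomial of degree $m$ at $0$. By \eqref{eq:e1}, the $n$-th Taylor coefficient is at most $e^{Cr^2}6^{-n}$ in modulus. So $h=\tilde h\,(1+O(e^{-cm}))$ on $\{|w|\le3\}$, and everywhere
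\[|h(w)|\le(m+1)e^{Cr^2}\max(1,|w|/6)^m.\]
Off the ring, either $|w|\le\frac23$ or $|w|\ge\frac32$. There
\[(|w|+\eps)^2\max(1,|w|/6)^2e^{1-|w|^2}\le e^{-c(1+|w|^2)}.\]
As $m^m/m!\le e^m$, this region contributes $O(e^{-cm})$ to $\|h\|^2$. By \eqref{eq:ring},
\[ \|h\|^2\le(1+O(e^{-cm}))\,\E e^{Y}+O(e^{-cm}),\qquad Y=2\re(\phi_t-\phi_1)(te^{i\theta})\,\one_{\{1/2\le t\le2\}}, \]
where $t$ has law $\nu$ and $\theta$ is independent and uniform.

The mean value property in $\theta$ and \eqref{eq:e3} give $|\E Y|\le C\delta/\sqrt m\le C\eps\delta$. By \eqref{eq:e4}, $|Y|\le C(\eps\sqrt\delta\,|x|+\eps^2x^2)$. Since $\int e^{cx^2}d\nu\le C$ and $\eps^2\le\delta$, this gives $\E[Y^2e^{|Y|}]\le C\eps^2\delta\,e^{C\eps^2\delta}$. From $e^Y\le1+Y+Y^2e^{|Y|}$ we get $\|h\|^2\le e^{C\eps\delta}$.

The kernel $\tilde k$ dominates the rank one kernel of $h/\|h\|$. So by \eqref{eq:mono} and \eqref{eq:e5},
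\[ \per\tilde k(a_i,a_j)\ge m!\,\|h\|^{-2m}\prod_j|h(a_j)|^2\ge m!\,e^{-Cm\eps\delta}. \]

{\bf Upper Bound } Let
\[M_{ij}(t)=\frac{e^{-\phi_t(b_i)-\overline{\phi_t(b_j)}}}{1-b_i\bar b_j/t^2}.\]
Take any $h$ and any $y\in\C^m$. Using the Szeg\H{o} kernel of the disk $|\zeta|<t$, we see that $|\sum y_jh(a_j)|^2$ is at most $\sum y_i\bar y_jM_{ij}(t)$ times the inner integral in \eqref{eq:ring}. Take square roots, integrate against $\nu$, and apply Cauchy--Schwarz. The supremum over $\|h\|=1$ then gives
\[ \big(\tilde k(a_i,a_j)\big)\preceq M:=\nu([\tfrac12,2])^{-2}\int_{1/2}^2M(t)\,d\nu(t). \]
We have $\nu([\frac12,2])=1-O(e^{-cm})$ and
\[\int e^{C\delta|t-1|}d\nu\le\exp\big(C\delta/\sqrt m+C\delta^2/m\big)\le e^{C\eps\delta}.\]
With \eqref{eq:e3} this yields
\[ |M_{ij}|\le\big|e^{-\phi_1(b_i)}e^{-\phi_1(b_j)}\big|\,(1+\re a_i\bar a_j)\,e^{C\eps\delta}. \]
Because $\sum a_j=0$, the positive semidefinite matrix $\frac1m(1+\re a_i\bar a_j)$ has the eigenvalue $1$, and its other eigenvalues sum to at most $\eps^2$. By \eqref{eq:amgm}, $\per(1+\re a_i\bar a_j)\le m!/(1-\eps^2)$. Now \eqref{eq:mono} and \eqref{eq:e5} give $\per\tilde k(a_i,a_j)\le m!\,e^{Cm\eps\delta}$.
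\end{proof}

\section{Overcrowding of a set - The Hyperbolic case}\label{sec:hyp}

In this section all points $z_j$ lie in $\mathcal D=D(0,r)$ with $r<1$ fixed, and constants may depend on $r$ and $\rho$. We write $R_m^\rho$ for the correlation function of $\f_\rho$, and $B$ for the Blaschke product with zeroes $z_j$. Let $s(x,y)=s_y(x)=1/(1-x\bar y)$.

\subsection{The determinantal case $\rho=1$}

Peres and Vir\'ag~\cite{PV} proved that
\[ R^1_m(z)=\det\big(s(z_i,z_j)\big)\per\big(s(z_i,z_j)\big)=\det\big(s(z_i,z_j)^2\big). \]
Cauchy's formula gives $\det s(z_i,z_j)=W_m(z)\prod(1-|z_j|^2)^{-1}$. The permanent is at least $m!$ by \eqref{eq:mono}, and at most $m!(1-r^2)^{-m}$. Thus $R_m^1=m!\,e^{O(m)}W_m$, and Lemma~\ref{lem:gas} gives
\begin{equation}\label{eq:h1}
\log Z_m^{\rm h}(A)=m^2\log\capa(A)+o(m^2),\qquad\mu_z\to\mu_A\ \text{ in $\Q_m$-probability.}
\end{equation}

The quotient $R^1_{m+1}(z,x)/R_m^1(z)$ is a ratio of Gram determinants. It equals the supremum of $|f(x)|^2$ over unit vectors $f$ of the Bergman space that vanish at every $z_j$. Such $f$ are uniformly bounded on $D(0,\frac{1+r}2)$. Dividing by the Blaschke product of that disk, we get
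\begin{equation}\label{eq:h2}
R^1_{m+1}(z,x)\le Ce^{-cm}R^1_m(z)\qquad(x\in\mathcal D).
\end{equation}
By Lemma~\ref{lem:moment}, this already proves the main formula of Theorem~\ref{thm:hyp} for $\rho=1$.

We next evaluate $Z_m^{\rm h}(A)$ for a Jordan domain $A$ with $C^2$ boundary, adapting the Faber polynomial computation behind \eqref{eq:JV}. Put $\kappa=\capa(A)$. There is a conformal map $\varphi$ of $\D\setminus\bar A$ onto $\{\kappa<|w|<1\}$ that takes $\T$ to $\T$. Glue $\D$ to $\{|w|>\kappa\}\cup\{\infty\}$ by means of $\varphi$. The result is a sphere, and we uniformize it, fixing $\infty$. Let $\eta_0$ and $\eta_1$ be the images of $\partial A$ and $\T$.

\begin{lemma}\label{lem:jordan}
$\displaystyle Z_m^{\rm h}(A)\sim e^{(I^L(\eta_1)-I^L(\eta_0))/12}\,\kappa^{m(m+1)}\prod_{k\ge1}(1-\kappa^{2k})^{-1}$.
\end{lemma}

\begin{proof}
Let $T$ be the operator on the Bergman space of $\D$ with quadratic form $\int_A|f|^2d\lambda$. Then $Z^{\rm h}_m(A)$ is the trace of $\wedge^mT$. By conformal invariance we may replace $A$ and $\D$ by the interiors of $\eta_0$ and $\eta_1$.

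Let $\psi$ and $G$ be the exterior map and Grunsky matrix of $\eta_0$, and let $\Lambda=\operatorname{diag}(\kappa^n)_{n\ge1}$. By construction $\eta_1=\psi(\kappa^{-1}\T)$, so its Grunsky matrix is $G_1=\Lambda G\Lambda$. The Faber polynomials satisfy $F_n(\psi(w))=w^n+\sum_l\sqrt{n/l}\,G_{ln}w^{-l}$. Let $f=\sum_ny_n\kappa^nF_n'/\sqrt n$ be a finite sum. By Green's formula, the integrals of $|f|^2d\lambda$ inside $\eta_0$ and inside $\eta_1$ are
\[ \|\Lambda y\|^2-\|G\Lambda y\|^2\qquad\text{and}\qquad\|y\|^2-\|G_1y\|^2. \]
Polynomials are dense in the Bergman space and $\|G_1\|<1$. So $T$ is similar to
\[ (1-G_1^*G_1)^{-1}\Lambda(1-G^*G)\Lambda=\Lambda M\Lambda,\qquad M=(1-G^*\Lambda^2G\Lambda^2)^{-1}(1-G^*G). \]
Here $M-1$ is trace class and $\det M=e^{(I^L(\eta_1)-I^L(\eta_0))/12}$. Summing principal minors,
\[ Z_m^{\rm h}(A)=\sum_{|I|=m}\det(M_{I,I})\prod_{n\in I}\kappa^{2n}. \]
The weights $\prod_{n\in I}\kappa^{2n}$ add up to $\kappa^{m(m+1)}\prod_{k\le m}(1-\kappa^{2k})^{-1}$. If $I$ omits an integer $n\le m/2$, then its sum exceeds $m(m+1)/2$ by at least $m/2$. Such sets carry a fraction $o(1)$ of the weight, because the generating function of partitions converges at $\kappa^2$. The minors are uniformly bounded, and on the remaining sets they tend uniformly to $\det M$.
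\end{proof}

\subsection{General $\rho$}

Put $\beta=\rho-1$. We compare every $\rho$ with the determinantal case.

\begin{lemma}\label{lem:hypR}
Uniformly over distinct $z_1,\dots,z_m\in\mathcal D$,
\[ R_m^\rho(z)=D_m(\rho)\,R^1_m(z)\exp\Big(-\tfrac12\beta^2J(\mu_z)+O(m^{-1/2})\Big). \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}, and of Theorem~\ref{thm:cond} for $\f_\rho$]
The functional $J$ is bounded and weakly continuous on probability measures on $\bar{\mathcal D}$. By Lemma~\ref{lem:hypR} and \eqref{eq:h1}, the ratio $R_m^\rho/(D_mR_m^1)$ is bounded and tends to $e^{-\beta^2J(\mu_A)/2}$ in $\Q_m$-probability. Thus
\[S_m\sim e^{-\beta^2J(\mu_A)/2}D_m(\rho)Z_m^{\rm h}(A),\]
and $R^\rho_m\,d\lambda^m/(m!S_m)$ is within $o(1)$ of $\Q_m$. Since $D_{m+1}/D_m$ is bounded, \eqref{eq:h2} holds for $R^\rho$ as well. So $S_m^+=o(S_m)$, and Lemma~\ref{lem:moment} applies.

The product formula for the Barnes function $\mathcal G$ gives
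\[D_m(\rho)\sim(2\pi)^{-\beta/2}e^{\rho\beta/2}\mathcal G(\rho)\,e^{\beta m}m^{-\beta^2/2}.\]
Together with \eqref{eq:h1} and Lemma~\ref{lem:jordan}, this proves the remaining statements, with
\begin{equation}\label{eq:const}
C(A,\rho)=\frac{e^{\rho\beta/2}\,\mathcal G(\rho)}{(2\pi)^{\beta/2}\prod_{k\ge1}(1-\kappa^{2k})}\exp\Big(\frac{I^L(\eta_1)-I^L(\eta_0)}{12}-\frac{\beta^2}2J(\mu_A)\Big).
\end{equation}
\end{proof}

To prove Lemma~\ref{lem:hypR} we work on $\T$. Integrals without a stated measure, and the inner product $\<\cdot,\cdot\>$, refer to normalized arc length. Let $N=-i\,d/d\theta$. Let $|N|$ multiply the $k$-th Fourier coefficient by $|k|$, and let $\Pi$ be the projection onto $H^2$. Put
\[ \omega=\omega_{\mu_z},\qquad u=\log\omega,\qquad\Omega(w)=\exp\Big(\tfrac12\hat u(0)+\sum_{k\ge1}\hat u(k)w^k\Big),\qquad\Phi=B\,\Omega^\beta. \]
The function $\Omega$ is analytic and zero-free near $\bar\D$. On $\T$ we have
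\[ NB=m\omega B,\qquad|\Omega|^2=\omega,\qquad2\re(N\Omega/\Omega)=|N|u. \]

Call a function on $\T$, depending on $m$ and $z$, {\it tame} if it and each of its derivatives are bounded uniformly in these parameters. Real powers of $\omega$ and $\Omega$ are tame. So are $s_y$ and $1/(w-y)$, uniformly for $y\in\mathcal D$. The operators $\Pi$ and $|N|$ preserve tameness. We write $O^\infty(m^{-2})$ for $m^{-2}$ times a tame function. Define a first order differential operator $L$ by
\begin{equation}\label{eq:L}
\<Lv_1,v_2\>=-\frac\beta2\int\frac1\omega\Big[(Nv_1)\bar v_2+v_1\overline{Nv_2}+\big(\beta|N|u+\rho-\rho\omega\big)v_1\bar v_2\Big].
\end{equation}

\begin{lemma}\label{lem:kernel}
Write the reproducing kernel of $\cH_z$ as $\sigma_m\Phi(x)\overline{\Phi(y)}\,\tilde k(x,y)$. Let $v_j(w)=1/(w-z_j)$, and let $\Phi g_j$ be the orthogonal projection of $\Phi v_j$ onto $\cH_z$. Then for $x,y\in\mathcal D$,
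\[ \tilde k(x,y)=s(x,y)-\frac1m\<Ls_y,s_x\>+O(m^{-2}),\qquad g_j(x)=\frac1m\<Lv_j,s_x\>+O(m^{-2}). \]
\end{lemma}

\begin{proof}
The norm of $\cH$ is $\|f\|_\cH^2=\sum_{n\ge0}|\hat f(n)|^2/\sigma_n$. Define
\[\cM v=\bar\Phi\sum_{n\ge0}\frac{\sigma_m}{\sigma_n}\widehat{\Phi v}(n)w^n.\]
We first show that for tame $v$,
\begin{equation}\label{eq:symbol}
\cM v=v+\tfrac1mLv+O^\infty(m^{-2}).
\end{equation}
Choose $C_1$ with $2/C_1\le\omega\le C_1/2$. If $n/m\notin[1/C_1,C_1]$, then $|m\omega-n|\ge c(m+|n|)$. For these $n$, repeated integration by parts gives
\begin{equation}\label{eq:local}
\widehat{\Phi v}(n)=O\big((m+|n|)^{-l}\big)\quad\text{for every fixed }l.
\end{equation}
Fix $\chi_0\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/C_1,C_1]$, and let $\chi(t)=\chi_0(t)\sigma_m/\sigma_{mt}$. By \eqref{eq:local}, replacing $\sigma_m/\sigma_n$ by $\chi(n/m)$ changes $\cM v$ by $O^\infty(m^{-2})$. Stirling's expansion gives, with all derivatives in $t$,
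\[ \chi(t)=\chi_0(t)\,t^{-\beta}\Big(1+\frac{\beta\rho}{2m}\Big(1-\frac1t\Big)\Big)+O(m^{-2}). \]
Write $\chi(t)=\int_{\mathbb R}\check\chi(a)e^{iat}da$. The function $\check\chi$ decays rapidly, uniformly in $m$, and $e^{iaN/m}$ is rotation by $a/m$. So for tame $h$, Taylor expansion in $1/m$ gives
\begin{align*}
\bar B\,\chi(N/m)(Bh)&=\int_{\mathbb R}\check\chi(a)\exp\Big(i\int_0^a\omega\big(\theta+\tfrac{a'}m\big)da'\Big)h\big(\theta+\tfrac am\big)\,da\\
&=\chi(\omega)h+\frac1{2m}\Big(\chi'(\omega)Nh+N\big(\chi'(\omega)h\big)\Big)+O^\infty(m^{-2}).
\end{align*}
Take $h=\Omega^\beta v$, multiply by $\overline{\Omega^\beta}$, and insert the expansion of $\chi$. This gives \eqref{eq:symbol} with $L$ as in \eqref{eq:L}.

Now let $\cK=\{g:\Phi g\in\cH_z\}$, with $\|g\|_*^2=\sigma_m\|\Phi g\|^2_\cH$. Its reproducing kernel is $\tilde k$. Polynomials vanishing at the $z_j$ are dense in $\cH_z$, so functions $g$ analytic near $\bar\D$ are dense in $\cK$. For such $g$ we have $\sigma_m\<\Phi g,\Phi v\>_\cH=\<g,\cM v\>$ whenever $\Phi v$ is analytic near $\bar\D$. Moreover, for tame $v$, Cauchy--Schwarz and \eqref{eq:local} give
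\[ |\<g,v\>|=|\<\Phi g,\Phi v\omega^{-\beta}\>|\le\|\Phi g\|_\cH\Big(\sum_{n\ge0}\sigma_n\big|\widehat{\Phi v\omega^{-\beta}}(n)\big|^2\Big)^{1/2}\le C\|g\|_*. \]
Taking $v=s_x$ shows that $|g(x)|\le C\|g\|_*$ on $\mathcal D$, for every $g\in\cK$.

Suppose now that $g_0\in\cK$ satisfies $\<g,g_0\>_*=\<g,e\>$ for all $g$ analytic near $\bar\D$, with $e=O^\infty(m^{-2})$. The last two bounds show that $\|g_0\|_*=O(m^{-2})$, and then that $g_0=O(m^{-2})$ on $\mathcal D$. By \eqref{eq:symbol} and $\Pi v_j=0$, this applies to
\[g_0=s_y-\tfrac1m\Pi Ls_y-\tilde k(\cdot,y)\qquad\text{and to}\qquad g_0=g_j-\tfrac1m\Pi Lv_j.\qedhere\]
\end{proof}

The second estimate of Lemma~\ref{lem:kernel} leads to a formula of strong Szeg\H{o} type for the denominator of \eqref{eq:KR}.

\begin{lemma}\label{lem:hdet}
$\displaystyle\log\frac{\det K_\rho(z_i,z_j)}{\det K_1(z_i,z_j)}=\sum_{n<m}\log\sigma_n+\beta m\int\omega u+\frac{\beta^2}2J(\mu_z)+O(1/m)$.
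\end{lemma}

\begin{proof}
Let $\partial=\partial/\partial z_j$. By Jacobi's formula, $\partial\log\det K_\rho=f'(z_j)$, where $f$ is the element of $\cH_z^\perp$ with $f(z_i)=\delta_{ij}$. This $f$ is a multiple of $\Phi(v_j-g_j)$. Therefore
\[ \partial\log\det K_\rho=\frac{B''(z_j)}{2B'(z_j)}+\beta\frac{\Omega'(z_j)}{\Omega(z_j)}-g_j(z_j). \]
For $\rho=1$ only the first term remains, since $Bv_j\perp BH^2$.

On $\T$, direct computation gives
\[ m\,\partial\omega=\frac w{(w-z_j)^2}=v_j\overline{s_{z_j}}=-\Big((Nv_j)\overline{s_{z_j}}+v_j\overline{Ns_{z_j}}\Big). \]
Since $\int\partial\omega=0$, we obtain $\partial\big(m\int\omega u\big)=m\int u\,\partial\omega=\Omega'(z_j)/\Omega(z_j)$. Also $J(\mu_z)=\int u+\frac12\int u|N|u$, so \eqref{eq:L} gives
\[ \frac1m\<Lv_j,s_{z_j}\>=-\frac\beta2\int\big(\rho-1+\beta|N|u\big)\,\partial u=-\frac{\beta^2}2\,\partial J(\mu_z). \]
By Lemma~\ref{lem:kernel}, the real function
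\[\Theta(z)=\log\frac{\det K_\rho}{\det K_1}-\beta m\int\omega u-\frac{\beta^2}2J(\mu_z)\]
thus satisfies $\partial\Theta/\partial z_j=O(m^{-2})$ for each $j$. Hence $\Theta(z)-\Theta(tz)=O(1/m)$, uniformly for $0<t\le1$. As $t\to0$, the Cauchy--Binet formula shows that $\Theta(tz)\to\sum_{n<m}\log\sigma_n$.
\end{proof}

For the numerator we need to know how a permanent reacts to a perturbation of size $1/m$. McCullagh~\cite{Mc} gave an approximation for permanents of doubly stochastic matrices with a spectral gap. Our matrices have complex entries, and we use positive definiteness instead.

\begin{lemma}\label{lem:perturb}
Let $M^0$ and $M^0+E$ be positive semidefinite $m\times m$ matrices with $|M^0_{ij}|\le C$ and $|E_{ij}|\le C/m$. Suppose $M^0\one=m\one$, where $\one=(1,\dots,1)^T$, and that the other eigenvalues of $M^0$ are at most $(1-c)m$. Then
\[ \log\frac{\per(M^0+E)}{\per M^0}=\frac1m\sum_{i,j}E_{ij}+O(m^{-1/2}). \]
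\end{lemma}

\begin{proof}
Let $M=M^0+tE$ with $0\le t\le1$, and let $X,\Xi,\alpha_l,\xi_l$ be as in \eqref{eq:amgm}. Since $\|E\|\le C$, we have $\alpha_1=1+O(1/m)$, $\alpha_2\le1-c$ and $\sum\alpha_l\le C$. The top unit eigenvector $e$ can be chosen within $O(1/m)$ of $\one/\sqrt m$ in Euclidean norm. The equation $e=Me/(m\alpha_1)$ then shows that $v=\sqrt{m\alpha_1}\,e$ has entries $1+O(1/m)$. By \eqref{eq:mono}, $\per M\ge c\,m!$.

By \eqref{eq:amgm}, $\E\,\Xi^n\le Cn!$ for $n\le m$. The same generating function gives $\E[|\xi_l|^2\Xi^n]=n!\,h_n(\alpha,\alpha_l)$. This is at most $Cn!$ for $l\ge2$, and at most $C(n+1)!$ for $l=1$. The coefficient of $\xi_1$ in $X_i-X_j$ is $v_i-v_j=O(1/m)$, and $X_i-X_j$ has bounded variance. Cross terms vanish by rotation invariance of each $\xi_l$. Hence
\[\E[|X_i-X_j|^2\,\Xi^n]\le Cn!\qquad(n\le m).\]

Let $Y_i=\prod_{l\ne i}X_l$. By AM--GM, $|Y_i|^2\le C\,\Xi^{m-1}$ and $|Y_i-Y_j|^2\le C|X_i-X_j|^2\,\Xi^{m-2}$. Therefore
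\[ \E Y_i\bar Y_j=\E|Y_1|^2+O(m!\,m^{-3/2}). \]
By Wick's formula, $\E Y_i\bar Y_j=\partial\per M/\partial M_{ij}$. Expanding the permanent along the first row gives $\per M=(m+O(1))\E|Y_1|^2+O(m!\,m^{-1/2})$. Since $\per M\ge c\,m!$, we conclude that
\[\frac{\partial\log\per M}{\partial M_{ij}}=\frac1m+O(m^{-3/2}).\]
Multiply by $E_{ij}$, sum over $i,j$, and integrate in $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hypR}]
We apply Lemma~\ref{lem:perturb} to
\[ M^0_{ij}=\frac{s(z_i,z_j)}{\Omega(z_i)\overline{\Omega(z_j)}},\qquad E_{ij}=\frac{\tilde k(z_i,z_j)-s(z_i,z_j)}{\Omega(z_i)\overline{\Omega(z_j)}}. \]
The bound on the entries of $E$ comes from Lemma~\ref{lem:kernel}. To check the spectral hypotheses, give $H^2$ the norm $(\int|h|^2\omega)^{1/2}$. Then $M^0$ is the Gram matrix of the reproducing kernels at the $z_j$. The identity $\frac1m\sum h(z_j)=\int h\omega$ says that these kernels average to the constant $1$, that is,
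\begin{equation}\label{eq:avg}
\frac1m\sum_j\frac{s_{z_j}}{\overline{\Omega(z_j)}}=\Omega.
\end{equation}
So $M^0\one=m\one$. The other nonzero eigenvalues of $M^0/m$ are those of the form $\frac1m\sum|h(z_j)|^2$ on the subspace $\{\int h\omega=0\}$. The Poisson kernel $P_j$ of $z_j$ is at least $c\,\omega$. So on this subspace,
\[ \int|h|^2\omega-\frac1m\sum_j|h(z_j)|^2=\frac1m\sum_j\int|h-h(z_j)|^2P_j\ge c\int|h|^2\omega. \]
This is the required gap.

By Lemma~\ref{lem:kernel} and \eqref{eq:avg}, $\frac1m\sum E_{ij}=-\<L\Omega,\Omega\>+O(1/m)$. But \eqref{eq:L} gives
\[ \<L\Omega,\Omega\>=-\frac\beta2\int\big((1+\beta)|N|u+\rho-\rho\omega\big)=0. \]
Thus $\per\tilde k(z_i,z_j)=e^{O(m^{-1/2})}\per s(z_i,z_j)$.

Finally, $\prod_j|\Phi'(z_j)|^2=e^{\beta m\int\omega u}\prod_j|B'(z_j)|^2$. So \eqref{eq:KR} and Lemma~\ref{lem:hdet} give
\[ \frac{R_m^\rho}{R_m^1}=e^{\beta m\int\omega u}\,\sigma_m^m\,\frac{\per\tilde k}{\per s}\,\frac{\det K_1}{\det K_\rho}=e^{-\frac12\beta^2J(\mu_z)+O(m^{-1/2})}\prod_{n<m}\frac{\sigma_m}{\sigma_n}. \]
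The last product is $D_m(\rho)$, because $\sigma_k/\sigma_{k-1}=1+\beta/k$.
\end{proof}

\section{Very large deviations in dilated sets}\label{sec:large}

We return to the planar GAF. When $r$ grows, the error in Lemma~\ref{lem:planarR} can be too large to compare two consecutive binomial moments. We therefore compare moments that are further apart.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Constants may now depend on $A$, and $S_l=\E\binom{n(rA)}l$. For $l\ge m$, Lemma~\ref{lem:planarR} and scaling give
\begin{equation}\label{eq:Sl}
S_l=\frac{r^{l(l+1)}Z_l(A)}{H_l}\,e^{O(r^5/\sqrt m)}\int_{A^l}e^{-\frac12r^4|q(\mu_z)|^2}\,d\Q_l(z).
\end{equation}
Here $r^5/\sqrt m=o(r^4)$. Fix $\eps>0$. By Lemma~\ref{lem:gas}, $|q(\mu_z)|^2$ is within $\eps$ of $|q(\mu_A)|^2$ outside a set of $\Q_m$-measure at most $e^{-cm^2}$. Since $r^4=o(m^2)$, this set is negligible in \eqref{eq:Sl}. So $S_m$ has the asymptotics claimed for the probability.

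{\bf Upper Bound } This follows from $\P[n(rA)\ge m]\le S_m$.

{\bf Lower Bound } For integers $n\ge0$ and $j\ge1$,
\[ \binom nm\le\binom{m+j-1}m\one_{\{n\ge m\}}+\binom{m+j}m\binom n{m+j}. \]
Indeed, the first term suffices if $n<m+j$, and otherwise the second equals $\binom nm\binom{n-m}j$. Taking expectations,
\begin{equation}\label{eq:last}
S_m\le(m+1)^{j-1}\,\P[n(rA)\ge m]+(m+1)^jS_{m+j}.
\end{equation}
Choose $j=\lfloor r^4/m\rfloor+1$, so that $mj\ge r^4$. We have $Z_{l+1}(A)\le C^{l+1}Z_l(A)$ and $H_{l+1}=(l+1)^{l+1}H_l$. Hence \eqref{eq:Sl} gives
\[ (m+1)^j\,\frac{S_{m+j}}{S_m}\le(m+1)^je^{Cr^4}\Big(\frac{Cr^2}m\Big)^{mj}\le\Big(\frac{C'r^2}m\Big)^{mj}\longrightarrow0. \]
Moreover, $(m+1)^{j-1}\le\exp\big(r^4\log(m+1)/m\big)=e^{o(r^4)}$. So \eqref{eq:last} yields $\P[n(rA)\ge m]\ge S_m\,e^{-o(r^4)}$.
\end{proof}

\end{document}
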